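# Flow Computations on Smooth Imprecise Terrains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether water can flow from one place to another on a terrain that is known only through elevation intervals at sample points. Driemel, Haverkort, Löffler and Silveira showed that this is easy to decide if water is confined to a graph, and NP-hard if it runs across a triangulated surface. They asked how flow across a surface could be approximated. We admit every surface that fits the data, and measure how much curvature is needed to carry the water to its target. We show that this quantity can be approximated within a constant factor in polynomial time, in every fixed dimension, and that the factor $6/5$ is NP-hard. The flow itself is exact steepest descent, and the intervals are respected up to an exponentially small tolerance. The main ingredient is a local-to-global theorem: a flow that may use a different surface at every moment can be replaced by a flow on a single surface, at a constant-factor cost in curvature. On uniform triangulations, such as grids, the algorithm also finds every flow that is possible on a polyhedral surface of comparable curvature.

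> *That even the weariest river*
> *Winds somewhere safe to sea.*
>
> A. C. Swinburne, *The Garden of Proserpine*

## 1 Introduction

A watershed computed from elevation data is meant to say something about the land that was measured. However, the data determine the land only at finitely many points, and only up to an error. Small changes in elevation can send water into a different valley, so one would like to know which flows the data permit.

Driemel, Haverkort, Löffler and Silveira [5] studied this question for *imprecise terrains* [10], in which each vertex has an interval of possible elevations. They defined the *potential watershed* of a target as the set of points that drain to it for some choice of elevations. In their *network model*, water moves along the edges of a graph, and they compute potential watersheds in $O(n\log n)$ time. In their *surface model*, water follows the true direction of steepest descent on a triangulated surface, and they prove that membership in a potential watershed is NP-hard. They close by asking for a model in which approximations of flow across a surface can be measured, and for its relation to the network model.

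Other work on steepest descent treats different settings. There are fast algorithms for precise polyhedral terrains [1], certified algorithms for a given smooth function [3], and convergence results for statistical estimates [4]. One can also fit a function to data with error bars so that its smoothness is optimal up to a constant factor [7, 9]. These fitting problems are convex. In contrast, the surfaces on which water flows from $s$ to $q$ do not form a convex set. We know of no earlier polynomial-time algorithm with an approximation guarantee for potential flow across a surface.

We let the terrain be any function that respects the intervals and has a $K$-Lipschitz gradient. We call $K$ its *curvature*. Some such restriction is needed, since otherwise one could dig arbitrary channels between the samples. An approximation is measured by the factor by which it increases $K$.

**Results.** In Section 3 we show that the factor $6/5$ is NP-hard (Theorem 1). The rest of the paper shows that a constant factor is achievable.

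In Section 4 we consider *local flow paths*. Along such a path the gradient changes at a bounded rate, but each point may take its elevation and gradient from a different admissible surface. The path may even cross itself at different elevations. We prove that its endpoints are nevertheless joined by a true flow line of one surface, whose curvature is larger by only a constant factor (Theorem 2). This holds for arbitrary upper and lower bounds on the terrain, and the bounds are preserved exactly.

In Section 5 we reduce the search for a local flow path to reachability in a network of polynomial size, whose nodes record a position, an elevation and a gradient. This gives our main result (Theorem 3). The algorithm accepts whenever water can reach the target on a surface of curvature $K$. Whenever it accepts, water reaches the target on a surface of curvature $O(K)$ that fits the data up to a tolerance $\xi$. The running time is polynomial in the input length and $\log(1/\xi)$. Nothing is assumed about the spacing of the samples, the slopes, or the widths of the intervals.

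In Section 6 we apply the algorithm to the polyhedral surface model of [5] on uniform triangulations (Theorem 4). Our constants and exponents are large, and we have not tried to optimize them.

## 2 Preliminaries

### 2.1 Basic definitions and notation

We fix a dimension $d\ge2$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $d$, unless a subscript indicates otherwise. We write $B(x,\rho)$ for an open ball.

An ***imprecise terrain*** $T$ is a pair of functions $\mathit{low}\le \mathit{high}$ from $\mathbb R^d$ to $[-\infty,\infty]$. It is ***finite*** if both bounds are rational on a set $V$ of $n$ rational ***samples*** that affinely span $\mathbb R^d$, and there is no constraint elsewhere. The terrain $T^\xi$ has the bounds $\mathit{low}-\xi$ and $\mathit{high}+\xi$.

A function has ***curvature*** $K$ if it is differentiable and its gradient is $K$-Lipschitz. A ***$K$-realization*** of $T$ is a function $f$ of curvature $K$ with $\mathit{low}\le f\le\mathit{high}$.

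A ***jet*** $J=(x,z,g)$ consists of a position, an elevation and a gradient. Its ***slope*** is $|g|$, and its plane is $P_J(y)=z+g\cdot(y-x)$. The jet of $f$ at $x$ is $(x,f(x),\nabla f(x))$. A jet is ***$K$-feasible*** if it is a jet of some $K$-realization. Two jets are ***$K$-compatible*** if
$$|g-g'|\le K|x-x'|\qquad\text{and}\qquad |z'-P_J(x')|,\ |z-P_{J'}(x)|\le K|x-x'|^2 .$$

### 2.2 A model of smooth water flow

In a realization $f$, water moves according to $\dot x=-\nabla f(x)$. We say that $s$ ***flows to*** $q$ if the solution starting at $s$ reaches $q$ in finite time. The ***potential watershed*** $\mathcal W_K(T,Q)$ consists of the points that flow to a point of $Q$ in some $K$-realization. We call this the ***smooth model***. Dividing all elevations by $K$ does not change the flow lines, so we usually take $K=1$.

**Definition 1.** A ***$K$-descent curve*** is a curve of jets $(x(\ell),z(\ell),g(\ell))$ on a compact interval such that $g$ is nowhere zero and $K$-Lipschitz, and
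$$dx/d\ell=-g/|g|,\qquad dz/d\ell=-|g|.$$
It is a ***$K$-local flow path*** if, in addition, each of its jets is $K$-feasible.

A nonconstant flow line of a $K$-realization is a $K$-local flow path. Local flow paths can be concatenated at a common jet. The following facts are immediate from Taylor's formula and the identity $dz=g\cdot dx$.

**Observation 1.**

1. Any two jets of a function of curvature $K$ are $K$-compatible.
2. Two jets of a $K$-descent curve are $O(K)$-compatible if the length of the curve between them is $O(|x-x'|)$.
3. If $J_2$ is $K$-compatible with $J_1$ and $J_3$, and $|x_1-x_2|=O(|x_1-x_3|)$, then $J_1$ and $J_3$ are $O(K)$-compatible.

### 2.3 Combining realizations

**Lemma 1.** *Let $f$ be a $K$-realization, and let $J=(x,z,g)$ satisfy $|z-f(x)|\le K\rho^2$ and $|g-\nabla f(x)|\le K\rho$. Suppose that $\mathit{low}\le P_J\le\mathit{high}$ on $B(x,\rho)$. Then there is an $O(K)$-realization that equals $P_J$ on $B(x,\rho/2)$ and equals $f$ outside $B(x,\rho)$. Its gradient differs from $\nabla f$ by $O(K\rho)$.*

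*Proof.* Take $f+\varphi\,(P_J-f)$, where $\varphi$ is a standard cutoff function at scale $\rho$ with values in $[0,1]$. On the ball, $P_J-f$ is $O(K\rho^2)$ and its gradient is $O(K\rho)$. The product rule gives the bounds. ∎

We use Whitney's extension theorem in the following form [14; 13, Chapter VI]. For a nonempty compact set $S$ there are a smooth, locally finite partition of unity $(\varphi_i)$ of $\mathbb R^d\setminus S$, points $p_i\in S$, and radii $r_i$ with these properties:

- Every point lies in $O(1)$ supports.
- On the support of $\varphi_i$, the distances to $S$ and to $p_i$ are $\Theta(r_i)$, and $|\nabla^j\varphi_i|=O(r_i^{-j})$ for $j=1,2$.
- For pairwise $K$-compatible jets $(J_p)_{p\in S}$, the function $F=\sum_i\varphi_iP_{J_{p_i}}$ extends to a function on $\mathbb R^d$ that has curvature $O(K)$ and has these jets.

Partitions of unity preserve convex constraints, a fact that is also used in smooth selection [8]. This gives the next lemma.

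**Lemma 2.** *If the jets $(J_p)_{p\in S}$ on a nonempty compact set $S$ are $K$-feasible and pairwise $K$-compatible, then they are all jets of one $O(K)$-realization.*

*Proof.* Let $f_p$ be a $K$-realization with jet $J_p$, and put $u=\sum_i\varphi_i(f_{p_i}-P_{J_{p_i}})$. At distance $r>0$ from $S$ we have $|u|=O(Kr^2)$ and $|\nabla u|=O(Kr)$, and $\nabla u$ is locally $O(K)$-Lipschitz. Hence $u$, extended by zero, has curvature $O(K)$ and zero gradient on $S$. So $F+u$ has the given jets. Outside $S$ it equals $\sum_i\varphi_if_{p_i}$, which lies between $\mathit{low}$ and $\mathit{high}$. ∎

## 3 NP-hardness in the smooth model

In this section $d=2$. We reduce from planar monotone rectilinear 3-SAT, which is NP-complete [2]. Here the variables lie on a horizontal line, and each clause has only positive or only negative literals. Positive clauses lie above the line and negative clauses below it. They are joined to their variables by legs, without crossings. By repeating literals, we may assume that every clause has three legs.

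### 3.1 Overview of the construction

We give $s$ and $q$ almost the same elevation. A flow line between them must then be almost level, so very low walls suffice to confine it to a system of corridors. For each variable the water chooses one of two corridors. Each clause is a hill that is approached by three corridors. The curvature bound allows the surface to be level in any two of them, but not in all three.

### 3.2 Details of the construction

**Corridors.** We draw a plane polygonal graph $\mathcal G$. Its nodes $s=u_0,u_1,\dots,u_k=q$ lie on the line and separate the $k$ variables. Consecutive nodes are joined by an upper and a lower branch. Along each leg on its side of the line, a branch makes a finger-shaped detour.

Each clause has a rational center $c$. Its fingers end in the tips $c+e_1,c+e_2,c+e_3$, where the $e_j$ are unit vectors with sum zero. In $B(c,3)$ the graph consists only of three wedges of angle $30^\circ$. The $j$th wedge has apex $c+e_j$ and opens symmetrically in direction $e_j$. The discs $B(c,3)$ are disjoint. The drawing has polynomial diameter, $|s-q|\ge1$, and the angles and the distances between nonadjacent segments are bounded below by a constant.

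A truth assignment *chooses* the lower branch of each true variable and the upper branch of each false variable. A clause is violated exactly when all three of its tips lie on chosen branches.

**Samples.** Fix a small constant $w$ and a much smaller constant $\eta$, both rational. The points $s$ and $q$ get the interval $[0,\eta^2]$. Each clause center gets $[0.31,1]$. Each point of $\eta\mathbb Z^2$ at distance between $w$ and $3w$ from $\mathcal G$ is a *wall* and gets $[\eta,1]$. This defines $T$.

**Lemma 3.** *If $s\in\mathcal W_{6/5}(T^{\eta^2},q)$, then the formula is satisfiable.*

*Proof.* Let $f$ be the realization. Along the flow line, $-\eta^2\le f\le2\eta^2$. If the slope is $\sigma$ at one of its points, then it is at least $\sigma/2$ on a piece of length $\min(\sigma/3,1/2)$. Hence $\sigma=O(\eta)$ throughout.

If the flow line reached distance $2w$ from $\mathcal G$, it would pass within distance $\eta$ of a wall. That wall would have elevation $O(\eta^2)<\eta-\eta^2$, which is impossible. So for each variable there is a branch such that the flow line passes within $O(w)$ of all of its tips. These branches define an assignment. At their tips, $|f|$ and $|\nabla f|$ are $O(w)$.

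The trapezoid rule for a $K$-Lipschitz function on $[0,1]$ has error at most $K/4$. Applied to the derivative of $f$ between $c$ and $c+e_j$, it gives
$$f(c)\le f(c+e_j)-\tfrac12\big(\nabla f(c)+\nabla f(c+e_j)\big)\cdot e_j+0.3 .$$
If the clause were violated, averaging over $j$ would give $f(c)\le0.3+O(w)<0.31-\eta^2$, a contradiction. ∎

**Lemma 4.** *If the formula is satisfiable, then $s\in\mathcal W_1(T,q)$.*

*Proof.* Let $\varrho=\sqrt7/2-w$. A *hill* is the radial function with value $\varrho^2/4-r^2/2$ at radius $r\le\varrho/2$, value $(\varrho-r)^2/2$ for $\varrho/2\le r\le\varrho$, and value zero beyond. It has curvature 1.

In each clause take a tip $c+e_j$ that is not on a chosen branch, and center a hill at $c+e_j/2$. The other two wedges are at distance $\sqrt7/2$ from this point. So the sum $b$ of the hills vanishes within distance $w$ of the chosen branches. It has curvature 1, and $b(c)=5/16-O(w)$.

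Round off the chosen branches to a smooth simple curve $\gamma$ from $s$ to $q$ that stays within $w/4$ of them, and prolong it slightly at both ends. We can do this so that $\gamma$ has a tubular neighborhood whose width depends only on $w$. Near $\gamma$, let $\theta$ be a decreasing linear function of the arc length of the nearest point of $\gamma$. Cut $\theta$ off inside the neighborhood. Let $\psi$ be zero within distance $w/2$ of $\mathcal G$, and one at distance at least $w$. Both functions can be chosen with values in $[0,1]$ and curvature $O_w(1)$.

Then $0.999\,b+\eta\psi+\eta^2\theta$ is a 1-realization. Near $\gamma$ it equals $\eta^2\theta$, so the water follows $\gamma$. ∎

**Theorem 1.** *There is a constant $\xi>0$ such that, for finite imprecise terrains in the plane, it is NP-hard to distinguish $s\in\mathcal W_1(T,q)$ from $s\notin\mathcal W_{6/5}(T^\xi,q)$.*

## 4 From local flow paths to realizations

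Let $T$ be any imprecise terrain, and consider a 1-local flow path from $s$ to $q\ne s$. We would like to apply Lemma 2 to its jets. This fails if the path returns close to an earlier position at a much lower elevation. In that case, however, two realizations are far apart there, and we may build a shortcut in the space between them.

The difficulty is that shortcuts occur at all scales, and they must not create new conflicts. Selecting returns that can be closed up without interference is a theme of the closing and connecting lemmas of dynamical systems [11, 12]. In the network model, the corresponding step is the watershed overlay of [5].

### 4.1 Estimates along a local flow path

We parametrize the path by time $t\in[0,t^*]$, so that
$$\dot x=-g,\qquad\dot z=-|g|^2,\qquad|\dot g|\le|g|.$$

**Lemma 5.** *For $t<t'$, let $h=t'-t$, $r=|x(t')-x(t)|$, $\Delta=z(t)-z(t')$ and $G=\max(|g(t)|,|g(t')|)$.*

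1. *If $h\le1/2$, then $r\ge hG/2$ and $\Delta\le12r^2/h$. The vector $x(t)-x(t')$ is within $18^\circ$ of both $g(t)$ and $g(t')$. The two jets are $O(1)$-compatible.*
2. *If $h\ge1/2$, then $G\le2\sqrt\Delta$.*

*Proof.* In time $u$, forwards or backwards, the slope changes by a factor of at most $e^u$, and $g$ changes by at most $(e^u-1)|g|$. So if $h\le1/2$ and $g$ is either of the two gradients, then
$$|x(t)-x(t')-hg|\le(e^h-1-h)|g|\le0.3\,h|g|.$$
Also $\Delta\le3hG^2$, and the length of the piece is at most $2hG$. This gives the first claim. For the second, integrate from the steeper end to get $\Delta\ge G^2\int_0^{1/2}e^{-2u}du\ge G^2/4$. ∎

If $t^*\le1/2$, then Lemma 2 applies directly. Otherwise choose $\tau\in[10^{-8},10^{-7}]$ such that $M=t^*/\tau$ is an integer, and put $A=48/\tau$. In the situation of Lemma 5(2), within time $\tau$ of $t$ or $t'$ the position moves by at most
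$$2\tau G\le4\tau\sqrt\Delta\le\tfrac1{100}\sqrt{\Delta/A}.\tag{1}$$

### 4.2 Selecting the shortcuts

For $0\le k\le M$, ***station*** $k$ is the jet $(x_k,z_k,g_k)$ at time $k\tau$. Let $f_k$ be a 1-realization with this jet. Put $A_0=A/4$, and $A_k=A$ for $k\ge1$. We say that $k$ ***overhangs*** $m>k$ if
$$z_k-z_m>A_k|x_k-x_m|^2 .$$
By Lemma 5(1), the times of these two stations then differ by more than $1/2$.

First suppose that $0$ overhangs $M$, and let $\Delta=z_0-z_M$. Then $|s-q|\le\sqrt\Delta/200$ and $|g_0|,|g_M|\le2\sqrt\Delta$. On $B(s,\sqrt\Delta/50)$ we therefore have $f_0\ge z_0-\Delta/8$ and $f_M\le z_M+\Delta/8$. Take a plane of elevation $z_M+\Delta/2$ at $s$ that descends very gently towards $q$. It lies between $f_M$ and $f_0$ on this ball. Lemma 1, applied to $f_0$, gives an $O(1)$-realization in which $s$ flows to $q$.

From now on, $0$ does not overhang $M$. Let $\mathit{pred}(m)$ be the smallest station that overhangs $m$, or $m-1$ if there is none. The ***kept*** stations are $M,\mathit{pred}(M),\mathit{pred}(\mathit{pred}(M)),\dots,0$.

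Consecutive kept stations $k<m$ form a ***link***. If $k$ overhangs $m$, the link is a ***chute***, and we draw it as the segment $x_kx_m$. Otherwise $m=k+1$, and the link is an ***arc***, namely the piece of the original path between the two stations. By construction,
$$\text{no station } i<\mathit{pred}(m)\text{ overhangs }m.\tag{2}$$

**Lemma 6.**

1. *All kept stations $k<m$ satisfy $z_k-z_m\le2A|x_k-x_m|^2$.*
2. *Let $(k,m)$ be a chute of length $r$. Then $|x_i-x_m|>r$ for all kept $i<k$, and $|x_k-x_j|>r$ for all kept $j>m$.*

*Proof.* By (2), the first claim needs proof only for a chute. Let $\Delta$ be its drop and $r$ its length.

If $k>0$, then $k-1$ does not overhang $m$, so $|x_{k-1}-x_m|\ge\sqrt{\Delta/A}$. By (1), $r\ge0.99\sqrt{\Delta/A}$.

If $k=0$, then $m<M$. Let $j$ be the next kept station, and put $a=\sqrt{(z_0-z_j)/A}$. Since $0$ does not overhang $j$, we have $|x_0-x_j|\ge2a$. We also have $|x_m-x_j|\le a$. This follows from (1) if $(m,j)$ is an arc, and from the definition if it is a chute. Hence $r\ge a\ge\sqrt{\Delta/A}$.

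For the second claim, (2) gives $A_kr^2<z_k-z_j\le A_k|x_k-x_j|^2$. If $i<k$, then $A_k=A$, and $Ar^2<z_i-z_m\le A|x_i-x_m|^2$. ∎

We call the kept stations and the jets on arcs ***old***. We use the same word for their positions and times.

**Lemma 7.** *Any two old jets are $O(1)$-compatible. If their times differ by at least $\tau$, then their distance is $\Omega(G)$, where $G$ is the larger of their slopes.*

*Proof.* We use the notation of Lemma 5, and may assume $h>1/2$. Let $i$ be the last kept station not after $t$, and $j$ the first one not before $t'$. They are within time $\tau$ of $t$ and $t'$. Lemma 6(1) gives $|x_i-x_j|\ge\sqrt{\Delta/(2A)}$, so $r\ge\frac12\sqrt{\Delta/A}$ by (1). Thus $\Delta=O(r^2)$ and $G\le2\sqrt\Delta=O(r)$, which implies both claims. ∎

### 4.3 The shortcuts are well separated

**Lemma 8.** *Let $p$ be a point of a chute $(k,m)$.*

1. *If $y$ is an old position not later than station $k$, then $|p-y|\ge\frac12|p-x_k|$. If $y$ is an old position not earlier than station $m$, then $|p-y|\ge\frac12|p-x_m|$.*
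2. *If $p'$ lies on a later chute $(k',m')$, then $|p-p'|\ge\frac12\big(|p-x_m|+|p'-x_{k'}|\big)$.*

*Proof.* Let $r=|x_k-x_m|$. We prove the first half of claim 1. The second half is symmetric, since the argument uses only Lemmas 5 and 6. Let $y=x(t)$ with $t<k\tau$, and let $\ell=|p-x_k|$.

Suppose that $k\tau-t\le1/2$. A chute spans more time than this, so the link before $k$ is an arc and $k-1$ is kept. By Lemma 6 and (1), $x_{k-1}$ lies outside $B(x_m,r)$ and within $r/50$ of $x_k$. Hence
$$\angle(x_{k-1},x_k,x_m)\ge85^\circ.\tag{3}$$
Both $x_{k-1}-x_k$ and $y-x_k$ are within $18^\circ$ of $g_k$. So $\angle(y,x_k,x_m)\ge49^\circ$, and $|p-y|\ge\ell/2$.

Suppose that $k\tau-t>1/2$, and let $i$ be the last kept station not after $t$. Since $x_i\notin B(x_m,r)$, we have $|x_i-p|\ge\ell$, and thus $|x_i-x_k|\le2|x_i-p|$. By (1) and Lemma 6(1), $|y-x_i|\le|x_i-x_k|/50$. Therefore $|y-p|\ge\frac{24}{25}|x_i-p|\ge\ell/2$.

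For claim 2, let $r'$ be the length of the later chute. Write $p=\alpha x_k+(1-\alpha)x_m$ and $p'=\beta x_{m'}+(1-\beta)x_{k'}$. We have the identity
$$\begin{aligned}|p-p'|^2={}&\alpha\beta|x_k-x_{m'}|^2+\alpha(1-\beta)|x_k-x_{k'}|^2+(1-\alpha)\beta|x_m-x_{m'}|^2\\&+(1-\alpha)(1-\beta)|x_m-x_{k'}|^2-\alpha(1-\alpha)r^2-\beta(1-\beta)r'^2 .\end{aligned}$$
By Lemma 6(2), the four distances on the right are at least $\max(r,r')$, $r$, $r'$ and $0$, respectively. It follows that
$$|p-p'|^2\ge\alpha^2r^2+\beta^2r'^2-\alpha\beta\min(r,r')^2\ge\tfrac14(\alpha r+\beta r')^2.\qquad∎$$

Let $\Gamma$ be the curve formed by all links. We now bend the ends of its chutes to remove the corners.

**Lemma 9.** *The chutes can be deformed, with their endpoints fixed, so that the following holds.*

1. *At each kept station $k$, the curve has the tangent $u_k=-g_k/|g_k|$.*
2. *A chute $(k,m)$ of length $r$ becomes a smooth curve of length at most $2r$. It is straight except on two end pieces. For $i\in\{k,m\}$, the piece at $x_i$ has length $O(|g_i|)$ and radius of curvature $\Omega(|g_i|)$.*
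3. *Lengths along chutes grow by at most a constant factor, and distances between points of $\Gamma$ shrink by at most a constant factor.*

*Proof.* Fix a kept station $k$. By Lemma 7, all other kept stations and all arcs not incident to $k$ are at distance $\Omega(|g_k|)$ from $x_k$. The same holds for any point $p$ of a chute not incident to $k$. Indeed, Lemma 8(1) gives $|p-x_k|\ge|x_j-x_k|/3$ for an end $j$ of that chute.

Put $\lambda_k=c|g_k|$ for a small constant $c$. Then the balls $B(x_k,10\lambda_k)$ are disjoint, and each meets only the links incident to its center.

Suppose a chute extends from $x_k$ in the unit direction $e$. For $\rho\le\lambda_k$, we move its point $x_k+\rho e$ to $x_k+\rho\,\omega(\rho/\lambda_k)$. Here $\omega$ is a path on the unit sphere with first and second derivatives $O(1)$, and it equals $e$ near 1. We require $\omega(0)=u_k$ for an outgoing chute and $\omega(0)=-u_k$ for an incoming one. This gives claims 1 and 2 for small $c$, and the bound on lengths in claim 3.

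If two links meet at $x_k$, we choose these paths so that points of the two links at equal distance from $x_k$ subtend an angle of at least $45^\circ$ at $x_k$, within $B(x_k,10\lambda_k)$.

- Suppose an arc is followed by a chute. Seen from $x_k$, the arc is within $18^\circ$ of $-u_k$. By (3), $e$ is at least $67^\circ$ away from $-u_k$. The same then holds for the shortest great-circle path from $u_k$ to $e$, and $\omega$ follows this path. A chute followed by an arc is symmetric.
- Suppose both links are chutes. By Lemma 6(2), their angle is at least $60^\circ$. As $\rho$ decreases, we first open this angle to $180^\circ$. Then we rotate the two directions together until they are $-u_k$ and $u_k$.

Now take two points of the new curve in $B(x_k,10\lambda_k)$, at distances $\rho$ and $\rho'$ from $x_k$. They are at least $|\rho-\rho'|$ apart, which suffices if they lie on the same chute. If they lie on different links, the angle bound shows that they are also at least $\Omega(\rho)-O(|\rho-\rho'|)$ apart. Their distance is therefore $\Omega(\rho+\rho')$, as required.

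For two points that do not lie in a common ball, each moves by at most $2/9$ of their original distance. This completes claim 3. ∎

### 4.4 Elevations along the shortcuts

**Lemma 10.** *Every bent chute $(k,m)$ carries an $O(1)$-local flow path from station $k$ to station $m$ whose jets are pairwise $O(1)$-compatible.*

*Proof.* Let $\Delta=z_k-z_m$, and let $x(\ell)$, $0\le\ell\le\Lambda$, be the chute parametrized by arc length. By the definition of a chute and Lemmas 5, 6 and 9,
$$100\Lambda\le\sqrt\Delta=O(\Lambda),\qquad|g_k|,|g_m|\le2\sqrt\Delta .$$
We prescribe the slope
$$\sigma(\ell)=(1-\ell/\Lambda)|g_k|+(\ell/\Lambda)|g_m|+b\min(\ell,\Lambda-\ell),$$
where $b$ is determined by $\int_0^\Lambda\sigma=\Delta$. Then $2\Delta/\Lambda^2\le b\le4\Delta/\Lambda^2$. It follows that $\sigma$ is $O(1)$-Lipschitz, and that $\sigma(\ell)\ge|g_k|+3\ell$ for $\ell\le\Lambda/2$.

Put $z(\ell)=z_k-\int_0^\ell\sigma$ and $g(\ell)=-\sigma(\ell)x'(\ell)$. On the bent piece at $x_i$ we have $\sigma=O(|g_i|)$, so $g$ is $O(1)$-Lipschitz by Lemma 9(2). We obtain an $O(1)$-descent curve between the two stations. Its jets are $O(1)$-compatible by Lemma 9(3) and Observation 1(2).

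It remains to show that the jet $J$ at $\ell$ is feasible. Let $0<\ell\le\Lambda/2$. Since $f_k(x(\ell))\ge z_k-|g_k|\ell-\ell^2/2$, we have
$$f_k(x(\ell))-z(\ell)\ge\ell^2 .$$
Furthermore, $z(\ell)\ge z_m+b\Lambda^2/8\ge z_m+\Delta/4$, whereas
$$f_m(x(\ell))\le z_m+2\sqrt\Delta\,\Lambda+\Lambda^2/2\le z_m+\Delta/8 .$$
Both $J$ and the jet of $f_k$ at $x(\ell)$ are $O(1)$-compatible with station $k$. So their elevations differ by $O(\ell^2)$ and their gradients by $O(\ell)$. The gradients of $P_J$ and $f_m$ at $x(\ell)$ are $O(\Lambda)$. For a small constant $c$, we conclude that
$$\mathit{low}\le f_m\le P_J\le f_k\le\mathit{high}\quad\text{on }B(x(\ell),c\ell).$$
Lemma 1, applied to $f_k$, shows that $J$ is $O(1)$-feasible. The other half of the chute is symmetric, with $f_m$ in place of $f_k$. ∎

**Theorem 2.** *For every $d\ge2$ there is a constant $C$ with the following property. If an imprecise terrain has a $K$-local flow path from $s$ to $q$, then $s$ flows to $q$ in some $CK$-realization of the same terrain.*

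*Proof.* Take $K=1$. We have already treated the cases in which $t^*\le1/2$ or $0$ overhangs $M$. Otherwise, the arcs and the paths of Lemma 10 form an $O(1)$-local flow path from $s$ to $q$.

All its jets are pairwise $O(1)$-compatible. For two old jets this is Lemma 7, and for two jets of one chute it is Lemma 10. In the remaining cases we apply Observation 1(3), passing through the chute ends named in Lemma 8. The bounds of that lemma survive the bending up to a constant factor, by Lemma 9(3).

Lemma 2 now gives one $O(1)$-realization with all these jets. The path follows its direction of steepest descent, and the slope along the path is bounded away from zero. So water from $s$ reaches $q$ in finite time. ∎

## 5 Watersheds in the smooth model

Let $T$ be finite and $K=1$. By Theorem 2, it suffices to search for a local flow path, and such a path can be assembled from pieces that are checked independently. A uniform discretization of the jets would have exponential size. We avoid this by using two kinds of pieces, one for steep ground and one for nearly level ground.

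### 5.1 Steps and hops

The first lemma says that a short segment that points downhill on average can be corrected in a gap between the samples.

**Lemma 11 (steps).** *For every $\beta\ge1$ there is a $\mu_0$ with the following property. Let $f$ be a $\beta$-realization, let $\ell=|x'-x|>0$, and suppose that fewer than $k$ samples lie in $B(x,2\ell)$. Let $\bar g$ be the mean of $\nabla f$ on the segment $xx'$. If some $\mu\ge\mu_0$ satisfies*
$$|\bar g+\mu(x'-x)|+\ell/\mu\le\beta\ell/k^2,$$
*then an $O_\beta(1)$-local flow path leads from the jet of $f$ at $x$ to its jet at $x'$.*

*Proof.* Constants in this proof may depend on $\beta$. Use coordinates $(u,y)\in\mathbb R\times\mathbb R^{d-1}$ with $x=(0,0)$ and $x'=(\ell,0)$. Put $G=\mu\ell$ and $a=\ell/(3k)$.

On the cylinder $0\le u\le\ell$, $|y|\le\ell$, we have $\nabla f=(-G,0)+O(\ell)$. For large $\mu_0$, the flow lines there solve $y'=F(u,y)$, where $F=\nabla_yf/\partial_uf$. The function $F$ is $O(1/\mu)$, is $O(1/G)$-Lipschitz, and equals $-\nabla_yf/G+O(1/\mu^2)$.

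Let $y_0$ and $y_1$ be the solutions with $y_0(0)=0$ and $y_1(\ell)=0$. Both are $O(\ell/\mu)$. Integrating gives
$$y_0(\ell)=-\ell\,\bar g_y/G+O(\ell/\mu^2)=O(a^2/G).$$
By Grönwall's inequality, $|y_1-y_0|=O(a^2/G)$ on $[0,\ell]$.

Some open subinterval of $[0,\ell]$ of length $3a$ contains no $u$-coordinate of a sample in $B(x,2\ell)$. Let $\chi$ rise from 0 to 1 on its middle third, with $\chi'=O(1/a)$ and $\chi''=O(1/a^2)$. The graph of $y=y_0+\chi(y_1-y_0)$ joins $x$ to $x'$, and $y'$ is $O(1/G)$-Lipschitz. Moreover, $y'-F(u,y)$ is $O(a/G)$ on the middle third and zero elsewhere.

Along this graph we take the elevation of $f$, and we let $g$ be the projection of $\nabla f$ onto the tangent. This is an $O(1)$-descent curve. Outside the middle third, its jets are jets of $f$. On the middle third, $|g-\nabla f|=O(a)$ and no sample is closer than $a$. These jets are $O(1)$-feasible by Lemma 1. ∎

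The second lemma uses the fact that descent curves may cross themselves.

**Lemma 12 (hops).** *Let $\beta\ge1$ and $a>0$. Let $J_1,J_2$ be jets with nonzero gradients whose drop $\Delta=z_1-z_2$ satisfies $|g_1|^2,|g_2|^2\le\beta\Delta$ and $\Delta\le\beta a^2$. Let $\pi$ be a polygonal path from $x_1$ to $x_2$. Then there is an $O_\beta(1)$-descent curve from $J_1$ to $J_2$ that stays within distance $a$ of $\pi$ and has slope $O_\beta(a)$.*

*Proof.* Let $\eta>0$ be tiny. Leave $x_1$ straight in direction $-g_1$, and reduce the slope at rate $4\beta$ until it is $\eta$. This takes length at most $a/4$ and drop at most $\Delta/8$. Construct the approach to $J_2$ in the same way, backwards.

Join the two pieces by a $C^1$ curve with turning radius at least $\eta$ that stays within $a/2$ of $\pi$, and give it slope $\eta$. Its length can be bounded independently of $\eta$. So for small $\eta$, a drop between $\Delta/2$ and $\Delta$ remains unused.

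To use it, insert a full tangent circle of radius $a/4$ into the middle curve. On this circle the slope rises linearly from $\eta$ and then falls linearly back to $\eta$. The required peak is $O(\Delta/a)=O_\beta(a)$, so the gradient is $O_\beta(1)$-Lipschitz. ∎

### 5.2 The network

The input consists of $T$, a point $s$, a bounded convex polytope $Q$ not containing $s$, and a tolerance $\xi>0$, all rational. The polytope may be a single point. We use three constants, chosen in this order: a large integer $C_0$, a small $\varepsilon$, and a large integer $N_0$. Put $N=N_0(n+1)^2$.

**Tests.** We will ask whether some $C_0$-realization has jets, at finitely many given points, that satisfy given linear inequalities. To *test* this, we solve a linear program whose unknowns are the elevations and gradients at these points and at the samples. Its constraints are the given inequalities, the intervals, and pairwise $C_0$-compatibility, with the gradient condition replaced by $\|g-g'\|_\infty\le C_0\|x-x'\|_1$.

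If the realization exists, the test succeeds. If the test succeeds, Whitney's theorem gives an $O(1)$-realization that satisfies the inequalities.

**Nodes.** A *scale* is a power of two between $2^{-p}$ and $2^p$, where $p$ is a sufficiently large polynomial in the input length. A *corner* is a pair $(v,e)$ with $v\in V$ and $e\in\{\mathit{low}(v),\mathit{high}(v)\}$. A ***jet node*** is a jet
$$(v+\rho a,\ e+\rho^2b,\ \rho c),$$
where $(v,e)$ is a corner, $\rho$ is a scale, $c\ne0$, and $a,c\in\mathbb Z^d$ and $b\in\mathbb Z$ have entries of absolute value at most $N^7$.

A ***free node*** is a triple $(x,z,\rho)$, where $x$ is the position of a jet node, $z$ is the elevation of a possibly different jet node, and $\rho$ is a scale. It must satisfy two conditions.

- **(F1)** The test for $|f(x)-z|\le(64\rho)^2$ and $\|\nabla f(x)\|_\infty\le64\rho$ succeeds.
- **(F2)** Every sample $v\in B(x,\rho)$ has $[z-\rho^2,z+\rho^2]\subseteq[\mathit{low}(v)-\xi,\mathit{high}(v)+\xi]$.

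We regard a free node as having gradient zero. There is also a source, at position $s$, and a sink.

**Step edges.** A step edge leads from a jet node or the source, at position $x$, to a jet node at position $x'\ne x$. Put $w=x'-x$. The edge is present if the following test succeeds: $f$ has the jets of the jet nodes involved, and for some $\mu\ge N$,
$$\Big\|\frac1N\sum_{j=1}^N\nabla f(x+jw/N)+\mu(x'-x)\Big\|_\infty\le\frac{C_0\|w\|_\infty}N .\tag{4}$$

For a step edge to the sink, we try every gradient $\rho c$ of a jet node as the vector $w$. We let $x'$ be an unknown point of $Q$ with $\|x'-x-w\|_\infty\le\|w\|_\infty/N$. These conditions are linear in the unknowns $\mu$ and $\mu(x'-x)$, so the test is again a linear program.

**Hop edges.** Let $(x,z,\rho)$ be a free node. Consider a jet node or free node $(x',z',g')$ with $|x'-x|\le\rho/4$ and $|z'-z|\le\rho^2/4$. There is a hop edge between the two in each direction in which the drop is at least $|g'|^2/8$. There is also a hop edge from the source if $|s-x|\le\rho/4$, and one to the sink if $Q$ is within distance $\rho/4$ of $x$.

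The algorithm accepts if the sink can be reached from the source.

### 5.3 Correctness and running time

**Lemma 13.** *If the algorithm accepts, then $T^\xi$ has an $O(1)$-local flow path from $s$ to a point of $Q$.*

*Proof.* Take a path from the source to the sink. For a step edge, the average in (4) differs from $\bar g$ by $O(\ell/N)$. So Lemma 11 applies with $k=n+1$, provided $N_0$ is large enough.

If the path starts or ends with a hop, give $s$, or the relevant point of $Q$, gradient zero and the elevation of the adjacent free node. Now lower the $i$th node of gradient zero on the path by $i\eta$, for a tiny $\eta>0$, and give it a nonzero gradient of length at most $\sqrt\eta$. Each hop then satisfies Lemma 12 with $\beta=16$, $a=\rho/4$, and a segment as $\pi$.

The jets of the resulting curve have slope $O(\rho)$. They are within $\rho/2$ of the free node in position and within $\rho^2/2$ in elevation. By (F2), their planes respect $T^\xi$ on balls of radius $c\rho$, for a small constant $c$. By (F1) and Lemma 1, they are $O(1)$-feasible in $T^\xi$.

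Consecutive pieces meet in a common jet, so we can concatenate them. ∎

**Lemma 14.** *If $s\in\mathcal W_1(T,Q)$, then the algorithm accepts.*

*Proof.* Let $(x(t),z(t),g(t))$, $0\le t\le t^*$, be a flow line from $s$ to $Q$ in a 1-realization $f$.

*The local scale.* Since $V$ affinely spans $\mathbb R^d$, there is an $L_0\ge1$ of polynomial bit length with the following properties. The ball $B(0,L_0)$ contains $V$, $s$ and $Q$. The corner elevations and $f(0)$ have absolute value at most $L_0^2$, and $|\nabla f(0)|\le L_0$. Along the flow line, $|z|=O(L_0^2)$ by monotonicity, and hence $|g|=O(L_0)$ by Lemma 5.

Let $L=L_0/\varepsilon^2$, and let $\hat x(t)$ be the point nearest to $x(t)$ in the closure of $B(0,L)$. Put $\delta=\min(1,\sqrt\xi)$ and
$$D(t)=\delta+\min_{(v,e)}\big(|\hat x(t)-v|+|z(t)-e|^{1/2}\big).$$
Then $\delta\le D\le2L$. Call a time *gentle* if $|g|\le\varepsilon D$, and *steep* otherwise. All times with $|x(t)|\ge L/2$ are gentle.

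During a time interval of length at most 2, the slope changes by at most a constant factor, $x$ and $D$ change by $O(|g|)$, and $z$ changes by $O(|g|^2)$. Every scale used below is bounded above and below in terms of $L$, $N$, $\varepsilon$, $\delta$ and the distance from $s$ to $Q$, so it is available for a suitable $p$.

*Cutting the flow line.* If $t^*\le1/N$, we use a single piece. Otherwise, divide $[0,t^*]$ into $\lceil2Nt^*\rceil$ equal pieces. Then shift each inner breakpoint by at most $1/(24N)$, so that its position has distance at least $|g|/N^2$ from $V$. This is possible because the corresponding part of the flow line has diameter $\Omega(|g|/N)$, and so cannot be covered by $n$ balls of radius $O(|g|/N^2)$. The pieces now have durations in $[1/(4N),1/N]$.

Group the pieces into *blocks* of duration between $1/2$ and $2$, using a single block if $t^*\le2$. Call a block steep if both its ends are steep.

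*Jet nodes.* Consider an inner breakpoint that is steep or lies in a steep block. There $\hat x=x$ and $D=O(|g|/\varepsilon)$. Take the corner that attains $D$, and a scale $\rho$ within a factor 2 of $|g|/N^3$. Round the position to the corresponding grid. Then round the elevation and gradient of $f$ at the new position.

The integers involved are $O(N^6/\varepsilon^2)$, so the result is a jet node. No sample is within distance $\rho$ of it. By Lemma 1, we can give $f$ this jet while changing $\nabla f$ by $O(\rho)$ and keeping the curvature $O(1)$.

*Steep blocks.* Consider a piece of a steep block, with duration $h$ and a chord $xx'$ of length $\ell$. Put $\mu=1/h\ge N$. Then $-\mu(x'-x)$ is the time average of $g$. The flow line stays within $O(h\ell)$ of the uniform motion along its chord. Hence the left side of (4) is $O(\ell/N)$.

If an end of the piece is an inner breakpoint, then $\mu\le4N$ and $\rho=O(\ell/N^2)$. So the bound persists when we pass to the jet nodes and modify $f$ at both of them. For the last piece, we choose $w$ within $O(\ell/N^2)$ of the chord vector.

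None of these constants depends on $C_0$, $\varepsilon$ or $N_0$. So for large $C_0$, every piece of a steep block gives a step edge.

*Free nodes.* At each gentle end of a block, take the scale $\rho$ with $D/16<\rho\le D/8$. Round $\hat x$ to a nearest position of a jet node. Round $z$ down to the nearest elevation of any jet node. This rounding of elevations is monotone. Using the corner that attains $D$ and a scale near $D/N$, we see that the errors are $O(D/N)$ and $O(D^2/N^2)$.

We check that the result is a free node. If $|x|>L$, then $L/32<\rho\le L/4$. In this case $f$ witnesses (F1), and (F2) is vacuous.

If $|x|\le L$, then $|g|\le16\varepsilon\rho$, so again $f$ witnesses (F1). A sample $v$ in (F2) satisfies $|v-x|\le1.1\rho$, and thus $|f(v)-z|\le\rho^2$. If $\delta\ge2\rho$, then $\xi\ge4\rho^2$, and (F2) follows. Otherwise, $D\ge8\rho$ shows that both ends of the interval of $v$ are more than $16\rho^2$ away from $z$. This interval contains $f(v)$, so it contains $[z-16\rho^2,z+16\rho^2]$, and (F2) follows again.

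*The remaining blocks.* Consider a block with a gentle end, and let $D$ be the value there. The two ends differ by $O(\varepsilon D)$ in position and by $O(\varepsilon^2D^2)$ in elevation. So they are close enough for a hop edge.

- If both ends are gentle, the rounded drop is nonnegative, by monotonicity.
- Suppose the other end is a steep inner breakpoint with gradient $g'$. The block lasts at least $1/2$, so the true drop is at least $|g'|^2/4$ by Lemma 5(2). Also $|g'|\ge\varepsilon D/2$. For large $N_0$, the drop condition therefore holds after rounding.
- If an end of the block is time $0$ or $t^*$, the required hop edge from the source or to the sink is present.

Together, the blocks give a path from the source to the sink. ∎

The network has polynomially many nodes. Each node and edge is determined by polynomially many linear programs and distance comparisons, all of polynomial bit length. A union of polytopes can be handled one polytope at a time. Combining Lemmas 13 and 14 with Theorem 2, we obtain our main result.

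**Theorem 3.** *For every $d\ge2$ there are a constant $C$ and a deterministic algorithm with the following properties. The input is a finite imprecise terrain $T$, a finite union $Q$ of bounded convex polytopes, a point $s\notin Q$, and numbers $K,\xi>0$, all rational and written in binary. The algorithm runs in polynomial time. It accepts if $s\in\mathcal W_K(T,Q)$, and it rejects if $s\notin\mathcal W_{CK}(T^\xi,Q)$.*

By Theorem 1, for $d=2$ the constant $C$ cannot be $6/5$ unless $\mathrm P=\mathrm{NP}$.

## 6 Polyhedral terrains

We return to the surface model of [5]. A triangulation of a convex polygon with vertex set $V$ is ***$\alpha$-uniform*** with mesh size $h$ if every triangle has diameter at most $h$ and inradius at least $\alpha h$. Triangulated grids are an example.

A polyhedral realization $R$ is linear on each triangle and respects the intervals at the vertices. It has ***bend*** $K$ if its gradients on triangles with a common edge differ by at most $Kh$. Water follows steepest descent across triangles and along valley edges, with ties broken arbitrarily. We consider flow in the interior of the polygon.

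**Lemma 15.** *Let $s\ne q$ be vertices of an $\alpha$-uniform triangulation. If $s$ flows to $q$ in a polyhedral realization of bend $K>0$, then there is an $O_\alpha(K)$-local flow path from $s$ to $q$.*

*Proof.* Scale so that $h=K=1$. Constants in this proof may depend on $\alpha$. Distinct vertices are at least $2\alpha$ apart, and a segment of length $\ell$ meets $O(1+\ell)$ triangles. Give each vertex its elevation in $R$ and the gradient of an incident triangle. These jets are $O(1)$-compatible. Whitney's theorem gives an $O(1)$-realization $f$ with $|f-R|=O(1)$ and $|\nabla f-\nabla R|=O(1)$ on the polygon.

Let the water on $R$ move with speed equal to its slope. On a valley edge, its velocity is a convex combination of the negative gradients of the two triangles. So its velocity is $-\nabla f+O(1)$ almost everywhere.

We cut the flow path into pieces, starting with a cut at $s$. If the rest of the path stays within distance 3 of the last cut, the next cut is $q$. Otherwise, consider the first complete crossing of the annulus with radii 1 and 3. It cannot be covered by the disjoint discs of radius $\alpha/2$ about the vertices, and we cut it at a point outside these discs. Each piece has diameter $O(1)$ and a chord of length at least $\alpha/2$.

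Call a piece steep if $|\nabla f|\ge H$ at its start, where $H$ is a large constant. Let $xx'$ be its chord and $\mu$ the inverse of its duration. Then $|\bar g+\mu(x'-x)|=O(1)$, independently of $H$, and so $\mu=\Omega(H)$. For large $H$, Lemma 11 with $k=O(1)$ joins the jets of $f$ at its ends.

Give every cut that belongs to no steep piece its elevation in $R$ and a tiny nonzero gradient. Consider a piece that is not steep. The slopes at its ends and the drop $\Delta$ between its end jets are $O(H)$. If neither end belongs to a steep piece, then $\Delta>0$ and both slopes are tiny. Otherwise, the slope of the flow is at least $H-O(1)$ along the piece, so $\Delta\ge1$ for large $H$.

In both cases Lemma 12 applies, with $a=\alpha/6$ and a route of diameter $O(1)$ that keeps distance $\alpha/3$ from $V$. The resulting jets are within $O(1)$ of those of $f$ and stay $\alpha/6$ away from $V$. They are $O(1)$-feasible by Lemma 1.

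If such a piece starts at the vertex $s$, we first leave $s$ along a segment of length $\alpha$ with tiny constant slope. Its jets are feasible by Lemma 1 on $B(s,2\alpha)$. We treat $q$ in the same way. ∎

Theorems 2 and 3 now give the following.

**Theorem 4.** *For every $\alpha>0$ there are a constant $C$ and a polynomial-time algorithm with the following properties. The input is a finite imprecise terrain $T$ with an $\alpha$-uniform triangulation, vertices $s\ne q$, and rational $K,\xi>0$. If $s$ flows to $q$ in a polyhedral realization of bend $K$, then the algorithm accepts. If it accepts, then $s$ flows to $q$ in a smooth $CK$-realization of $T^\xi$.*

Taking for $K$ an upper bound on the bend that the intervals allow, the algorithm misses no potential flow of the surface model.

A smooth witness can in turn be interpolated on a finer uniform triangulation, of mesh size $h'$, that covers a neighborhood of its flow line. The interpolant has bend $O(K)$ and gradient error $O(Kh')$. By Grönwall's inequality, its flow from $s$ passes arbitrarily close to $q$ as $h'\to0$. The witness need not exist on the *given* triangulation.

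## 7 Conclusions

When approximation is measured by curvature, potential flow across a surface can be approximated within a constant factor in polynomial time, but not within every constant factor unless $\mathrm P=\mathrm{NP}$. This gives one answer to the question of Driemel et al. [5]. It also shows how surface flow relates to flow in a network: up to a constant factor, it is reachability in a network whose nodes remember elevation and gradient.

Several questions remain. Our constant is far from the lower bound $6/5$, and the network is too large for practical use. Since smooth fitting can be done in near-linear time [9], one may hope for the same here. The tolerance $\xi$ is not needed in Theorem 2, and it would be good to remove it from Theorem 3. Finally, we have not treated persistent watersheds, or models in which water is split among several directions.
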